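\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Maximally recoverable local reconstruction codes by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guruswami, Jin and Xing gave eight upper bounds on the field size of maximally recoverable local reconstruction codes, using BCH codes, Riemann--Roch spaces, Hermitian curves and the Garcia--Stichtenoth tower. The later general constructions use skew polynomials. We give a short, self-contained proof of all eight bounds, all in characteristic two. Beyond linear algebra and basic facts about finite fields, it uses only that a nonzero polynomial of degree $d$ has at most $d$ roots. The roots are counted in a large extension field, which a column scaling removes from the code.
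\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $g,r,a,h$ with $ga+h<gr$, and put
\[
n=gr,\qquad s=r-a,\qquad k=gs-h .
\]
Thus $s,k\ge1$ and $r\ge2$. Logarithms are to base $2$. Consider a parity-check matrix
\[
H=\begin{pmatrix}
A_0&&\\ &\ddots&\\ &&A_{g-1}\\ D_0&\cdots&D_{g-1}
\end{pmatrix},
\qquad A_i\in\F_\ell^{a\times r},\quad D_i\in\F_\ell^{h\times r}.
\]
Its columns form $g$ groups of size $r$. The first $ga$ rows are \emph{local} and the last $h$ are \emph{global}. A \emph{pattern} $E$ selects a set $E_i\subseteq\{1,\dots,r\}$ of $a+e_i$ columns from each group $i$, where $e_i\ge0$ and $\sum_i e_i=h$. The selected columns form a square matrix $H_E$ of order $n-k$. The kernel of $H$ is a \emph{maximally recoverable $(n,r,h,a)_\ell$ local reconstruction code}, or \emph{MR code}, if
\begin{itemize}
\item[(L)] any $a$ columns of any $A_i$ are linearly independent, and
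\item[(G)] $H_E$ is invertible for every pattern $E$.
\end{itemize}
This is Definition~2 of Guruswami, Jin and Xing \cite{GJX}. We prove their main theorem \cite[Theorem~1.1]{GJX} in the following form.

\begin{theorem}\label{thm:main}
Put $\nu=\min\{h,g\}$ and $\mu=\min\{k,g\}$, and let $0<\eps<1/2$. For each of the following bounds there is an MR code over a field of characteristic two whose size $\ell$ satisfies it.
\begin{itemize}
\item[(i)] $\ell\le\max\{2g,(2r)^{\lfloor(h+1)/2\rfloor}\}^{\nu}$.
\item[(ii)] $\ell\le\max\{2g,2^r\}^{\nu}$, if $a=1$.
\item[(iii)] $\ell\le\max\{2g,(2r)^{h+a}\}^{\nu}$.
\item[(iv)] $\ell\le\max\{2g,(2r)^{r}\}^{\nu}$.
\item[(v)] $\ell\le n^{2h(1+\eps)/3}$, if $r=O(\log n/\log\log n)$ and $hr=\Omega(n^{2/3}/\eps)$.
\item[(vi)] $\ell\le n^{\eps h}$, if $r=O(\eps\log n/\log\log n)$ and $hr=\Omega(n^{1-\eps})$.
\item[(vii)] $\ell\le2^{r\mu}=2^{\min\{rk,n\}}$ if $r\ge\log n$, and $\ell\le2^{\lceil\log n\rceil\mu}$ if $r\le\log n$.
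\item[(viii)] $\ell\le2r^{\lfloor s/2\rfloor\mu}$, if $s=\Omega(\log n)$.
\end{itemize}
In the asymptotic parts (v), (vi) and (viii), the implied constants are arbitrary, and $n$ is sufficiently large in terms of those constants only.
\end{theorem}

The original statement is slightly weaker. It has $g\log^{O(1)}g$ in place of $2g$, it assumes $a=1$ and $r\ge h+2$ in (i), and it promises characteristic two only in (i), (ii) and (viii).

\subsection*{Previous work}
The proof in \cite{GJX} uses Moore determinants, block elimination, counts of irreducible polynomials and BCH codes. For (v) and (vi) it also uses the Riemann--Roch theorem, Hermitian function fields and the Garcia--Stichtenoth tower. Its argument for (vii) and (viii) has a gap, described in Section~\ref{sec:remarks}.

Field size $(O(\max\{g,r\}))^m$ was later obtained with $m=s$ by Mart\'inez-Pe\~nas and Kschischang \cite{MK}, with $m=h$ by Cai, Miao, Schwartz and Tang \cite{CMST}, and with $m=\min\{h,s\}$ by Gopi and Guruswami \cite{GG}. The 2026 survey \cite{BG} lists these as the best constructions for most parameters; see \cite{DG,LX,MP2} for other regimes. They give the simplest route I know in the literature to parts (i)--(vi). Their proofs rest on linearized Reed--Solomon codes \cite{MP}, or directly on the Lam--Leroy theory of roots of skew polynomials \cite{LL}. That theory involves noncommutative division, a product rule for evaluation, conjugacy classes and centralizers.

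\subsection*{What is new}
The contribution is the proof. Section~\ref{sec:core} shows by one root count that a matrix is maximally recoverable, handling the local and global checks together. It needs no function fields, skew polynomials, rank-metric codes, determinant identities or block elimination. The matrix and its field size are essentially those of \cite{GG}, and I do not claim them as new. Section~\ref{sec:standard} proves a standard lemma for some extreme parameters. Section~\ref{sec:deduce} then obtains all eight bounds by elementary inequalities, which also repairs (vii) and (viii). No result from the cited papers is used.

The idea is as follows. As in \cite{GHJY}, take global columns of the form $(x,x^q,\dots,x^{q^{h-1}})^T$. The analysis is easy if group $i$ takes its elements $x$ from $\theta^iK$, where $1,\theta,\dots,\theta^{g-1}$ are linearly independent over a field $K$. This seems to require the large alphabet $K(\theta)$. But if $\theta^{q-1}\in K$, then each such column is $\theta^i$ times a vector over $K$. So the large field is needed only in the proof.

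Related ideas appear outside the study of MR codes. Von zur Gathen, Giesbrecht and Ziegler \cite{GGZ} use Frobenius eigenvectors in the root space of an additive polynomial, and our $\theta^i$ are Frobenius eigenvectors. Giannoni, Micheli and Papikian \cite{GMP} count roots in a direct sum of torsion modules of a Drinfeld module to obtain additive sum-rank codes.

\section{The construction}\label{sec:core}

\begin{theorem}\label{thm:core}
Let $q>g$ be a prime power. Suppose that either
\[
\text{\rm(A)}\ \ q\ge r\text{ and }m=\min\{h,s\},
\qquad\text{or}\qquad
\text{\rm(B)}\ \ a=1\text{ and }m=s .
\]
Then there is an MR code over $K=\F_{q^m}$, given by formula \eqref{eq:D} below.
\end{theorem}

\begin{proof}
\emph{The matrix.}
In case (A), let $M$ be the $(a+m)\times r$ Vandermonde matrix on $r$ distinct elements of $\F_q$. In case (B), let $M$ be the $r\times r$ matrix with ones on and above the diagonal and zeros below. Let $A$ consist of the top $a$ rows of $M$. In both cases any $a+m$ columns of $M$ are independent, and so are any $a$ columns of $A$.

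Identify $\F_q^m$ with $K$ as an $\F_q$-vector space, and let $\beta_j\in K$ be the bottom $m$ entries of column $j$ of $M$. For $v\in\F_q^r$ write $\beta(v)=\sum_jv_j\beta_j$. Let $\gamma$ generate $K^*$, and define
\begin{equation}\label{eq:D}
A_i=A,\qquad
D_i(t,j)=\gamma^{\,i(q^t-1)/(q-1)}\,\beta_j^{q^t}
\qquad(0\le i<g,\ \ 0\le t<h,\ \ 1\le j\le r).
\end{equation}
All entries lie in $K$, and (L) holds.

\smallskip
\emph{The auxiliary element.}
Choose $\theta$ in an extension field of $K$ with $\theta^{q-1}=\gamma$. Then
\begin{equation}\label{eq:scale}
D_i(t,j)=\theta^{-i}(\theta^i\beta_j)^{q^t}.
\end{equation}
Also $\theta^{q^m}=\lambda\theta$, where $\lambda=\gamma^{(q^m-1)/(q-1)}\in K$ has order $q-1$. The automorphism $x\mapsto x^{q^m}$ fixes $K$. So a polynomial over $K$ that vanishes at $\theta$ vanishes at all the $q-1\ge g$ distinct points $\theta,\lambda\theta,\dots,\lambda^{q-2}\theta$. Hence
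\begin{equation}\label{eq:indep}
1,\theta,\dots,\theta^{g-1}\ \text{ are linearly independent over }K .
\end{equation}

\smallskip
\emph{The root count.}
Fix a pattern $E$ and a vanishing linear combination of the rows of $H_E$. Let the row vector $y_i\in K^a$ hold its coefficients on the local rows of group $i$, and let $c_0,\dots,c_{h-1}\in K$ be its coefficients on the global rows. The polynomial
\[
f(X)=\sum_{t=0}^{h-1}c_tX^{q^t}
\]
defines an $\F_q$-linear map on $K(\theta)$. By \eqref{eq:scale}, the vanishing of the combination means that
\begin{equation}\label{eq:rel}
(y_iA)_j+\theta^{-i}f(\theta^i\beta_j)=0\qquad\text{for all $i$ and all }j\in E_i .
\end{equation}
Let $W_i$ be the space of vectors $v\in\F_q^r$ that are supported on $E_i$ and satisfy $Av=0$. It has dimension $|E_i|-a=e_i$. For $v\in W_i$, multiply \eqref{eq:rel} by $v_j$ and sum over $j\in E_i$. The local term becomes $y_iAv=0$, which leaves $f(\theta^i\beta(v))=0$. Therefore $f$ vanishes on the image of the $\F_q$-linear map
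\[
W_0\times\dots\times W_{g-1}\longrightarrow K(\theta),\qquad
(w_0,\dots,w_{g-1})\longmapsto\sum_i\theta^i\beta(w_i).
\]
This map is injective. Indeed, if the sum is zero, then every $\beta(w_i)$ is zero by \eqref{eq:indep}. Together with $Aw_i=0$ this says $Mw_i=0$. Since $e_i\le\min\{h,s\}\le m$, the vector $w_i$ has at most $a+m$ nonzero entries, so $w_i=0$.

Thus $f$ has at least $q^{\sum e_i}=q^h$ roots and degree at most $q^{h-1}$, so every $c_t$ is zero. Now \eqref{eq:rel} says that $y_iA$ vanishes in at least $a$ positions, so $y_i=0$ by (L). The rows of $H_E$ are therefore independent, which proves (G).
\end{proof}

\section{A standard lemma}\label{sec:standard}

The next lemma is needed only for $g=1$ and for parts (vii) and (viii). Part (a) is the Reed--Solomon code. Part (b) is the usual generic existence argument; compare \cite{CHL,NH}.

\begin{lemma}\label{lem:standard}
There is an MR code over $\F_\ell$ if either
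\[
\text{\rm(a)}\ \ k\le s\text{ and }\ell\ge n,
\qquad\text{or}\qquad
\text{\rm(b)}\ \ k>s\text{ and }\ell>\binom{n-1}{k}.
\]
\end{lemma}

\begin{proof}
(a) Let $C$ consist of the evaluations of the polynomials of degree less than $k$ at $n$ distinct points. Let $A_i$ be an $a\times r$ parity-check matrix for the evaluations of the polynomials of degree less than $s$ at the points of group $i$. Since $k\le s$, the $ga$ local rows are independent vectors of $C^\perp$. Extend them to a basis of $C^\perp$ to obtain $H$. A nonzero polynomial of degree less than $s$ cannot vanish at $s=r-a$ points of a group, which gives (L). A nonzero polynomial of degree less than $k$ cannot vanish at the $k$ points outside a pattern, which gives (G).

(b) Treat the entries of all the $A_i$ and $D_i$ as distinct indeterminates. Each $\det H_E$ is a nonzero polynomial, because $H_E$ can be specialized to a permutation matrix: match the local rows of group $i$ with $a$ columns of $E_i$, and the global rows with the $h$ columns left over. An indeterminate has degree at most one in $\det H_E$, and it occurs only if $E$ contains its column. At most $\binom{n-1}{k}$ patterns contain a given column. So $\prod_E\det H_E$ is nonzero and has degree less than $\ell$ in each indeterminate. We can therefore substitute elements of $\F_\ell$, one indeterminate at a time, and keep it nonzero. This gives (G).

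Since $k>s$ means $h<(g-1)s$, any $a$ columns of group $i$ form the set $E_i$ of some pattern $E$. In $H_E$, the $a$ local rows of group $i$ are independent and vanish outside these $a$ columns. This gives (L).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}

Let $m=\min\{h,s\}$, and let $q$ be the least power of two with $q>g$ and $q\ge r$. Theorem~\ref{thm:core}(A) gives an MR code over a field of size $q^m$, where
\[
q\le\max\{2g,2r\},\qquad\text{and hence}\qquad q\le n\ \text{ if }g\ge2 .
\]
In Lemma~\ref{lem:standard} we always take $\ell$ to be the least admissible power of two. Note that $k>s$ implies $g\ge2$.

\subsection*{Parts (i), (iii) and (iv)}
Since $\lceil m/2\rceil$ is at most each of $\lfloor(h+1)/2\rfloor$, $h+a$ and $r$, it suffices to achieve
\[
\ell\le\max\{2g,(2r)^{\lceil m/2\rceil}\}^{\nu}.
\]
If $g=1$, then Lemma~\ref{lem:standard}(a) gives $\ell<2r$. If $h\le g$, then $q^m\le\max\{2g,2r\}^h$. If $h>g\ge2$, use $gr\le(2r)^{g/2}$, which is an equality at $g=2$ and follows by induction because $\sqrt{2r}\ge2$. It gives $q^m\le n^m\le(2r)^{mg/2}$.

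\subsection*{Part (ii)}
If $h\le g$, then $q^m\le\max\{2g,2^r\}^h$ because $2r\le2^r$. If $h>g$, then Theorem~\ref{thm:core}(B) with base field $\F_{2^g}$ gives $\ell=2^{g(r-1)}\le(2^r)^g$.

\subsection*{Parts (v) and (vi)}
In both parts $r=O(\log n)$ and $hr=\Omega(\sqrt n)$, uniformly in $\eps$. So for large $n$ we have $g\ge2$ and $h\ge(\log n)^2$. It follows that, for large $n$, we have $r\le2h/3$ in (v) and $r\le\eps(\log n)^2\le\eps h$ in (vi). Both bounds now follow from $q^m\le n^r$.

\subsection*{Part (vii)}
The claimed bound is $\min\{2^{\rho k},2^{\rho g}\}$, where $\rho=\max\{r,\lceil\log n\rceil\}$. If $k\le s$, then Lemma~\ref{lem:standard}(a) gives $\ell\le2^\rho$. If $k>s$, then $q^m\le n^k\le2^{\rho k}$, while Lemma~\ref{lem:standard}(b) gives $\ell\le2^n\le2^{\rho g}$. Take the smaller of the two fields.

\subsection*{Part (viii)}
The hypothesis gives $s<r\le n\le2^{O(s)}$, so $r$ and $s$ tend to infinity with $n$. Put $R=r^{2/5}$. For large $n$,
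\[
R\ge4,\qquad R^3\ge2r,\qquad n\le R^s\le r^{\lfloor s/2\rfloor},\qquad s!\ge2\cdot4^sr^2 .
\]

If $k\le s$, then Lemma~\ref{lem:standard}(a) gives $\ell<2n\le2r^{\lfloor s/2\rfloor}$.

If $k>s$ and $g\ge3$, then $q\le n\le R^k$ and $q\le\max\{2g,2r\}\le R^g$. Hence $q^m\le R^{\mu s}\le r^{\lfloor s/2\rfloor\mu}$.

If $k>s$ and $g=2$, then $\mu=2$, $n=2r$ and $h+k=2s$. We have one field of size $q^m\le n^h$, and Lemma~\ref{lem:standard}(b) gives another of size at most $2\binom{n-1}{k}\le2n^k/s!$. The product of the two sizes is at most $2(2r)^{2s}/s!\le r^{2s-2}$. So the smaller is at most $r^{s-1}\le r^{2\lfloor s/2\rfloor}$.

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Two remarks}\label{sec:remarks}

\subsection*{The original argument for (vii) and (viii)}
The August 2018 version of \cite{GJX} derives these parts from its Lemma~2.1. That lemma tests the $k\times k$ minors of a generator matrix but omits the locality requirement that each block have rank at most $s$. The blocks used there have columns $(x,x^2,\dots,x^{2^{k-1}})^T$, for $r$ elements $x$ of which any $s$ are independent over $\F_2$. When $k>s$, such a block has rank $s$ only if these elements span an $s$-dimensional space over $\F_2$. They would then define a binary $[r,s]$ MDS code, and none exists for $2\le a\le r-2$. The proof above shows that both bounds are nevertheless true as stated.

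\subsection*{Explicitness}
Theorem~\ref{thm:main}, like the original, asserts existence. The authors of \cite{GJX} add that their codes can be specified explicitly. Our codes are explicit, being given by \eqref{eq:D} or by a Reed--Solomon code, except where Lemma~\ref{lem:standard}(b) is used. This covers all of (i)--(vi). In (vii), Lemma~\ref{lem:standard}(b) can be replaced by Theorem~\ref{thm:core} with base field $\F_{2^g}$ whenever $2^g\ge r$ or $a=1$. I make no claim of explicitness for the remaining cases of (vii), or for $g=2$ in (viii).

\end{document}
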